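# Flooding and metastability of self-repelling diffusions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a diffusion in a multi-well potential on $\mathbb R^d$ that is repelled from its own occupation measure by a narrow Gaussian kernel of arbitrary mass $\alpha$. We describe its metastable behaviour in the small-noise limit, after a subexponentially delayed start. The Kramers exponent of a well is the barrier left after a volume $\alpha$ of water is poured into it. We find the exact worst-case exponents for reaching the global minimum and for equilibrating. On every exponential time scale, with finitely many exceptions, the occupation measure either forms a steady lake or oscillates between two wells, periodically in $\log t$.

## 1. Introduction

### 1.1 What was known

A self-interacting diffusion solves
$$dX_t=-\nabla V(X_t)\,dt-\frac1t\int_0^t\nabla F(X_t-X_r)\,dr\,dt+\sqrt{2\varepsilon}\,dB_t .$$
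A main motivation for repulsive $F$ is metadynamics [LP], where small Gaussian hills are deposited along the path to push the process out of local minima.

Kramers' law for this equation was proved in [ADKT] for convex $V$ and $F$. The strongest result I know is that of Aleksian, Kurtzmann and Tugaut [AKT]. For a domain $G$ attracted to a single point $z$, they prove
$$\varepsilon\log\tau_G\to\min_{x\in\partial G}\,[V(x)+F(x-z)]-V(z)-F(0)\quad\text{in probability.}$$
Their hypotheses keep the occupation measure near $\delta_z$ and require $\nabla^2V(z)+2\nabla^2F(0)>0$. For a Gaussian of width $h$ and mass $\alpha$, this forces $\alpha=O(h^{d+2})$, and the barrier is lowered by only $O(h^2)$. The results of [CDMTT, AV] for McKean–Vlasov diffusions also concern a single well and a nearly Dirac measure.

The authors of [CDMTT] call the reduction of metastability for a multimodal target "the final goal", and single out localized Gaussian repulsion as the case used in practice. Such a reduction is known for the Wang–Landau algorithm on a three-state chain [FJKLS]. Convergence of metadynamics has been studied at fixed temperature [JLZ] and under an instantaneous-equilibrium hypothesis [BR].

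This paper treats Gaussian repulsion of any fixed mass, in multi-well landscapes of any dimension, and follows the process beyond its first exit.

### 1.2 Setting

Let $V\in C^\infty(\mathbb R^d)$ tend to $+\infty$ at infinity. Fix $\alpha>0$ and put $F(x)=\alpha(2\pi h^2)^{-d/2}e^{-|x|^2/2h^2}$. We start the process at time $t_0$ from $x_0$, with an empty past:
$$dX_t=-\nabla (V+u_t)(X_t)\,dt+\sqrt{2\varepsilon}\,dB_t,\qquad u_t=F*\mu_t,\qquad \mu_t=\frac1t\int_{t_0}^t\delta_{X_r}\,dr. \tag{1}$$
There is a unique strong solution up to explosion. The proofs show that, with probability tending to one, it stays bounded on the time horizons considered.

All limits are as $\varepsilon\to0$. The parameters $h=h(\varepsilon)\in(0,1)$ and $t_0=t_0(\varepsilon)$ satisfy
$$a:=\Big(h+\varepsilon\log\frac1{\varepsilon h}\Big)^{1/(5d+6)}\le\varepsilon\log t_0\longrightarrow0. \tag{2}$$
Thus $h$ may tend to zero arbitrarily slowly, or like any power of $\varepsilon$, and the delay $t_0$ is subexponential.

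A **well of height $b$** is a connected component of $\{V<b\}$. Put
$$\operatorname{vol}(E,\ell)=\int_E(\ell-V)_+\,dx .$$
The **flood level** $c(E)$ of a nonempty open set $E$ is defined by $\operatorname{vol}(E,c(E))=\alpha$. The **depth** of a well $W$ of height $b$ is $b-c(W)$. It may be negative, and it increases with $W$.

### 1.3 Results

**Theorem 1 (flooded Kramers law).** Let $G$ be bounded and open, and let $b=\min_{\partial G}V$. Suppose that $W=G\cap\{V<b\}$ is connected, that $x_0\in W$, and that $\overline W$ meets $\partial\overline G$. Let $\tau$ be the exit time from $G$. Then, in probability,
$$\varepsilon\log\tau\to(b-c(W))_+,\qquad V(X_\tau)\to b .$$
The exponent is positive exactly when $\alpha<v:=\operatorname{vol}(W,b)$. If $\alpha>v$, then $\tau/t_0\to\alpha/(\alpha-v)$ in probability.

Any well containing $x_0$ is an admissible $G$, however many local minima it has.

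The next two theorems assume:

**(M)** $V$ is Morse, has finitely many critical points, and takes distinct values at its critical points of index one.

By Morse theory, each component of $\{V\le b\}$ then contains at most two wells of height $b$.

Let $m$ be the largest depth of a well containing no global minimizer, with $m=0$ if no such well has positive depth. Put $c^*=c(\mathbb R^d)$ and $u^*=(c^*-V)_+$. Let $b^*$ be the infimum of the heights of wells containing $\{V<c^*\}$, and set
$$m^*=\max(m,\ b^*-c^*).$$

**Theorem 2 (optimization and equilibration).** Assume (M).

(i) Take $\delta>0$ such that $(\min V,\min V+\delta]$ contains no critical value. Let $\tau^*$ be the hitting time of $\{V\le\min V+\delta\}$. For every $x_0$, $(\varepsilon\log\tau^*-m)_+\to0$ in probability. For some $x_0$, $\varepsilon\log\tau^*\to m$ in probability.

(ii) Let $0<\lambda_1<\lambda_2$. If $\lambda_1>m^*$, then for every $x_0$,
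$$\sup_{\lambda_1\le\varepsilon\log t\le\lambda_2}\|u_t-u^*\|_{L^1}\to0\quad\text{in probability.}$$
If $\lambda_1<m^*$, this fails for some $x_0$.

As $\alpha\downarrow0$, the constants $m$ and $m^*$ tend to the classical critical depths of [H] and [HKS]. Both vanish for all sufficiently large $\alpha$.

Now fix $\lambda>0$ and $S<\infty$, and let $T=e^{\lambda/\varepsilon}$. We define two kinds of regime at scale $\lambda$.

- A **lake** is a pair $(K,\ell)$, where $K$ is a component of $\{V\le\ell+\lambda\}$ and $\operatorname{vol}(K,\ell)=\alpha$. Its *error* is
$$\sup_{|s|\le S}\|u_{Te^s}-(\ell-V)_+1_K\|_{L^1}.$$

- An **oscillator** is a pair of distinct wells $W_1,W_2$ of the same height $b$, lying in one component of $\{V\le b\}$, such that $w_i=\operatorname{vol}(W_i,b-\lambda)/\alpha$ satisfy
$$\max(w_1,w_2)<1<w_1+w_2 .$$
Let $\Pi$ be the periodic function that rises from $1-w_2$ to $w_1$ according to $\Pi'=1-\Pi$, and falls back according to $\Pi'=-\Pi$. The *error* is
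$$\inf_{\phi\in\mathbb R}\ \sup_{|s|\le S}\Big(|\mu_{Te^s}(W_1)-\Pi(s+\phi)|+|\mu_{Te^s}(W_1\cup W_2)-1|\Big).$$

**Theorem 3 (lakes and oscillators).** Assume (M).

(i) Exclude the finitely many $\lambda$ that are depths of wells whose height is a critical value. For all other $\lambda>0$ and every $x_0$, the infimum of the errors over all lakes and oscillators tends to zero in probability.

(ii) If $(W_1,W_2)$ is an oscillator at scale $\lambda$ and $x_0\in W_1\cup W_2$, then its error tends to zero in probability.

For two wells joined by a saddle of height $b$, oscillation therefore occurs throughout the range
$$\max\{0,\ b-c(W_1),\ b-c(W_2)\}<\lambda<b-c(W_1\cup W_2).$$
A sojourn in $W_1$ multiplies the elapsed time by the deterministic factor $w_2/(1-w_1)$, and a sojourn in $W_2$ multiplies it by $w_1/(1-w_2)$. For a symmetric double well, this range is nonempty whenever $\alpha<\operatorname{vol}(W_1\cup W_2,b)$.

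### 1.4 Scope and method

These theorems do not contain the result of [AKT], which treats a fixed, general $F$ and $t_0=0$. With $t_0=0$, our self-force could initially be of order $h^{-d-1}$ and overwhelm $\nabla V$. I make no claim about that case or about the optimality of (2).

The picture of filling wells is the heuristic behind [LP]. Deterministic transitions in slowly varying landscapes go back to Freidlin [F]. The oscillator is a form of self-induced stochastic resonance [MVE].

The proof has two new ingredients. Section 2 gives metastability estimates for an arbitrary adapted, slowly varying potential, with no assumption on its critical points. Section 3 shows that $u_t$ stays flat at scale $h$, so that the process builds no small traps of its own. The remaining sections are deterministic.

## 2. Slowly varying adapted potentials

Work on a fixed cubic flat torus $\mathbb T$, and write $\|\psi\|=\|\psi\|_\infty+\|\nabla\psi\|_\infty$. Let $P$, $\eta$ and $t_0$ depend on $\varepsilon$, with
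$$P\ge1/\varepsilon,\qquad 0<\eta\le1,\qquad \frac{\eta}{\varepsilon\log P}\to\infty,\qquad \eta/\varepsilon\le\log t_0\le P .$$
Put $\kappa=\exp(-\eta/(8(d+1)\varepsilon))$. Then $P^C\kappa\to0$ for every $C$. In this section, $C$ denotes constants depending only on $\mathbb T$, and $\varepsilon$ is small.

Let $(U_t)_{t\ge t_0}$ be adapted, with continuous, piecewise $C^1$ paths in $C^2(\mathbb T)$. Suppose that
$$\|U_t\|+t\|\partial_tU_t\|\le P,\qquad dX_t=-\nabla U_t(X_t)\,dt+\sqrt{2\varepsilon}\,dB_t .$$

Call a point $y$ **$(\lambda,\eta)$-unstable** for $U$ if some continuous path from $y$ stays in $\{U<U(y)+\lambda-\eta\}$ and ends in $\{U<U(y)-\eta\}$. Call a time $t$ **good** if both of the following hold:

- **(S)** $X_t$ is not $(\varepsilon\log t,\eta)$-unstable for $U_t$.
- **(C)** $U_r(X_r)\le U_t(X_t)+\varepsilon\log t+\eta$ for all $r\in[t,e^\kappa t]$.

The set of good times is closed.

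**Theorem 4.** With probability tending to one, $t_0$ satisfies (C), and the set $\{s\in[\log t_0,P]:e^s\text{ is not good}\}$ has measure at most $\kappa^{3/2}$.

### 2.1 Freezing the potential

Let $1\le T\le e^P$, and let $k,g$ be Lipschitz functions with $1/T\le k\le2$ and $0\le g\le k$. For $U\in C^2(\mathbb T)$, let $\varphi_U$ solve
$$(k-\mathcal L_U)\varphi_U=g,\qquad \mathcal L_U=\varepsilon\Delta-\nabla U\cdot\nabla .$$
The maximum principle gives $0\le\varphi_U\le1$. By Schauder theory, $U\mapsto\varphi_U$ is smooth from $C^2$ to $C^2$. The point of the next lemma is that its bounds are polynomial in $P$, although $T$ may be exponentially large.

**Lemma 5.** If $\|U\|\le P$, then $\|\nabla\varphi_U\|_\infty\le P^C$. The derivative of $\varphi_U$ in any direction $\psi\in C^2$ satisfies
$$|\partial_\psi\varphi_U(x)|\le P^C\|\psi\|\sqrt{\varphi_U(x)} .$$

*Proof.* The equation gives $\|\Delta\varphi\|_\infty\le P^C(1+\|\nabla\varphi\|_\infty)$. Combine this with $\|\nabla\varphi\|_\infty\le C(\rho\|\Delta\varphi\|_\infty+\rho^{-1}\|\varphi\|_\infty)$, taking $\rho$ to be a large negative power of $P$. This gives the first bound.

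For the second, normalize $\|\psi\|=\varepsilon$. For complex $z$, put $\pi_z=e^{-(U+z\psi)/\varepsilon}$. The equation for $\varphi_z=\varphi_{U+z\psi}$ has the weak form
$$\int(\varepsilon\nabla\varphi_z\cdot\nabla\bar\chi+k\varphi_z\bar\chi)\,\pi_z=\int g\bar\chi\,\pi_z\qquad(\chi\in H^1).$$
For $|z|<3/2$ we have $\operatorname{Re}\pi_z\ge\pi_0/C$ and $|\pi_z|\le C\pi_0$. By the Lax–Milgram theorem, $\varphi_z$ exists, is holomorphic in $z$, and satisfies $\|\varphi_z\|_{H^1}\le\exp(P^C)$.

Finitely many applications of the $W^{2,p}$ estimate for $\Delta$ and of Sobolev embedding give $\|\varphi_z\|_{C^1}\le e^A$, with $A=P^C$. Hence $f(z)=\varphi_z(x)$ is holomorphic and bounded by $e^A$. It takes values in $[0,1]$ for real $z$.

In either half of the unit disc, the harmonic measure of the semicircle seen from $z$ is at most $C|z|$. The two-constants theorem gives $|f(z)|\le e^{CA|z|}$. Cauchy's estimate then gives $|f''|\le CA^2$ on $|z|\le1/(2A)$. For real $z$ in this range,
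$$0\le f(0)+zf'(0)+CA^2z^2 .$$
If $f(0)>0$, taking $z=\pm\sqrt{f(0)}/(2A)$ gives $|f'(0)|\le CA\sqrt{f(0)}$. If $f(0)=0$, then $f'(0)=0$. ∎

Fix $t_1\in[t_0,e^P]$ and set $T=\kappa t_1$. We condition on the past at time $t_1$, so $k$ and $g$ may depend on that past. Write $U=U_{t_1}$ and $x=X_{t_1}$. For $t\ge t_1$, define
$$Z_t=e^{-\int_{t_1}^tk(X_r)dr},\qquad Y_t=Z_t\varphi_{U_t}(X_t)+\int_{t_1}^tZ_rg(X_r)\,dr\ \in[0,1].$$

**Lemma 6.** For every bounded stopping time $\sigma\ge t_1$, we have $\mathbb EY_\sigma\le2\varphi_U(x)+P^C\kappa^2$.

*Proof.* By Itô's formula, the drift of $Y$ is $Z_t(\partial_t\varphi_{U_t})(X_t)$. By Lemma 5, it is at most
$$P^Ct_1^{-1}Z_t\sqrt{\varphi_{U_t}(X_t)}\le P^Ct_1^{-1}e^{-(t-t_1)/2T}\sqrt{Y_t}.$$
Thus $y=\sup_\sigma\mathbb EY_\sigma$ satisfies $y\le\varphi_U(x)+P^C\kappa\sqrt y$. The claim follows from Young's inequality. ∎

### 2.2 Proof of Theorem 4

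Put $\lambda=\varepsilon\log t_1\ge\eta$ and $\pi=e^{-U/\varepsilon}$. Note that $e^{-\eta/4\varepsilon}=\kappa^{2d+2}$. Over a distance $P^{-2}$, the function $U$ varies by at most $\varepsilon=o(\eta)$. On the window $[t_1,e^\kappa t_1]\subset[t_1,t_1+2T]$, we have $\|U_t-U\|_\infty\le P\kappa=o(\eta)$.

**Condition (C).** Let
$$\theta=\min\Big\{1,\ \frac4\eta\big(U-U(x)-\lambda-\eta/4\big)_+\Big\},\qquad k=\theta+\frac1T,\qquad g=\theta .$$
Integrating the equation against $\pi$, and using $T\le e^{\lambda/\varepsilon}$, gives
$$\int\varphi_U\,\pi\le T\int\theta\,\pi\le C\kappa^{2d+2}\pi(x).$$
By Lemma 5, $\varphi_U\ge\varphi_U(x)/2$ and $\pi\ge\pi(x)/e$ on a ball of radius $P^{-C}\varphi_U(x)$ about $x$. Hence $\varphi_U(x)^{d+1}\le P^C\kappa^{2d+2}$, so $\varphi_U(x)\le P^C\kappa^2$.

Let $\sigma$ be the first time in the window at which $U(X_\sigma)\ge U(x)+\lambda+3\eta/4$, or the end of the window if there is none. If (C) fails at $t_1$, such a time exists, and $\theta=1$ on the ball of radius $P^{-2}$ about $X_\sigma$.

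A diffusion with generator $\mathcal L_{U_\sigma}$ started at the centre stays in this ball for time $P^{-6}$ with probability at least $1/2$. The Feynman–Kac formula therefore gives $\varphi_{U_\sigma}(X_\sigma)\ge P^{-C}$. Writing $\Theta=\int_{t_1}^\sigma\theta(X_r)\,dr$, we obtain
$$Y_\sigma\ge e^{-2}\big(e^{-\Theta}\varphi_{U_\sigma}(X_\sigma)+1-e^{-\Theta}\big)\ge P^{-C}.$$
By Lemma 6,
$$\mathbb P(\text{(C) fails at }t_1)\le P^C\kappa^2. \tag{3}$$

**Condition (S).** Let $E$ be the set of $(\lambda,\eta/2)$-unstable points for $U$. If (S) fails at a time $t$ in the window, then $X_t\in E$. Now take
$$\theta=(1-P^2\operatorname{dist}(\cdot,E))_+,\qquad k=1/T,\qquad g=\theta/T .$$
Every point of $\{\theta>0\}$ is $(\lambda,\eta/4)$-unstable. We again show that $\varphi_U(x)\le P^C\kappa^2$.

Let $n_0$ be the periodized Gaussian density of width $\kappa^2$ centred at $x$. Define $f>0$ and the probability density $n=f^2\pi$ by
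$$(1-T\mathcal L_U)f^2=n_0/\pi .$$
Lemma 5 and the symmetry of $\mathcal L_U$ in $L^2(\pi)$ give
$$\varphi_U(x)\le\int\varphi_U\,n_0+P^C\kappa^2=\int\theta\,n+P^C\kappa^2 .$$
Multiply the equation for $f^2$ by $\pi\log f^2$ and integrate. Since $\int n_0\log(n/n_0)\le0$,
$$4T\varepsilon\int|\nabla f|^2\pi\le\int n_0\log\frac{n_0}\pi-\int n\log\frac n\pi\le P^C. \tag{4}$$

We now use a path argument, as in [HKS]. Partition $\mathbb T$ into equal cubes of side comparable to $P^{-2}$. Suppose a cube $Q$ contains a $(\lambda,\eta/4)$-unstable point $y$. Let the corresponding path end in the cube $Q'$, and let $\Gamma$ be the union of the triples of the cubes it meets. Applying the Poincaré inequality along a chain of distinct touching cubes gives
$$\int_Qf^2\le C\int_{Q'}f^2+P^C\int_\Gamma|\nabla f|^2 .$$
We have $\pi(y)\le Ce^{-\eta/4\varepsilon}\pi$ on $Q'$, and $\pi(y)\le Ct_1e^{-\eta/4\varepsilon}\pi$ on $\Gamma$. By (4),
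$$\int_Qn\le C\kappa^{2d+2}+P^C\kappa^{2d+2}\,t_1/T\le P^C\kappa^2 .$$
There are at most $P^C$ cubes, so $\varphi_U(x)\le P^C\kappa^2$.

By Lemma 6, the expected time spent in $E$ during the window is at most $P^C\kappa^2T$. In the variable $\log t$, this is at most $P^C\kappa^3$. Sum over the at most $1+P/\kappa$ windows, and integrate (3) over $\log t_1$. The set of bad logarithmic times then has expected measure at most $P^C\kappa^2$. Markov's inequality finishes the proof. ∎

## 3. The bias stays flat

### 3.1 Reduction to a pathwise problem

Return to (1). Fix an arbitrary horizon $\Lambda>0$. By Sard's theorem, we may choose a well $W_0\ni x_0$ of depth greater than $\Lambda$ whose height $b_0$ is a regular value, as large as we wish. Put
$$D=\{V\le b_0+2\},\qquad M=b_0-\min V+1 .$$
Let $\hat t$ be the first time at which $V(X_t)=b_0+1$, or $\|u_t\|_\infty=M$, or $t=e^{\Lambda/\varepsilon}$.

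Choose a compactly supported smooth cutoff $\chi$ equal to one near $D$. On a large torus, apply Theorem 4 to the potential $\chi\cdot(V+u_{t\wedge\hat t})$, continuing the diffusion in the frozen potential after $\hat t$. By (2), we may take
$$P=C(\varepsilon^{-1}+h^{-d-1}),\qquad\eta=a^{5d+5}.$$
Constants may now depend on $V,\alpha,\Lambda,b_0$. Note that $h\le a\eta$ and $\varepsilon\le a\eta$.

**From now on, processes are indexed by $s=\log t$.** Write
$$s_0=\log t_0,\qquad \hat s=\log\hat t,\qquad U_s=V+u_s,\qquad \ell_s=U_s(X_s).$$
We call $\ell_s$ the *level*. For $s\ge s_0$ we have $\varepsilon s\ge a$ and
$$\partial_s\mu_s=\delta_{X_s}-\mu_s,\qquad\int u_s=\alpha(1-e^{s_0-s}). \tag{5}$$
On the event of Theorem 4, the following rules hold on $[s_0,\hat s]$.

- **(R1)** If $s$ is good, then $U_s\ge\ell_s-\eta$ along every path in $D\cap\{U_s<\ell_s+\varepsilon s-\eta\}$ that starts at $X_s$.
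- **(R2)** If $s$ is good or $s=s_0$, then $V(X_{s'})\le\ell_s+\varepsilon s+\eta$ for $s'\in[s,s+\kappa]$.
- **(R3)** The bad times have measure at most $\kappa^{3/2}=o(\varepsilon h^d)$. In particular, every interval of length $\kappa/2$ contains a good time.

To prove convergence in probability, it suffices to consider an arbitrary sequence $\varepsilon\to0$ and arbitrary sample paths in these events, and to obtain the conclusion along a subsequence. We use this convention below. Times may depend on $\varepsilon$, while wells and compact sets do not.

### 3.2 The effect of one deposit

Let $p_v$ be the Gaussian density with covariance $vI$, with $p_0=\delta_0$. For $z\in\mathbb R^d$ and $R\ge1$, put
$$\omega(x)=\exp\Big(-\sqrt{1+|x-z|^2/R^2}\Big),\qquad N(\nu)=\int_{1/2}^1\int\omega\,|\nabla p_v*\nu|^2\,dx\,dv .$$
Related unweighted quadratic forms underlie the Gaussian invariant measures of self-repelling processes [TTV]. Let $N'(y)$ be the derivative of $N$ at $\nu$ in the direction $\delta_y$.

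**Lemma 7.** Let $\nu\ge0$ satisfy $p_1*\nu\le M$, and set $f(\xi)=p_1*\nu(y+\xi)-p_1*\nu(y)$. Then
$$N'(y)\le\omega(y)\Big(4\int p_1f_-+CR^{-d-1}\Big),$$
where $C$ depends only on $d$ and $M$.

*Proof.* Every unit ball has $\nu$-mass at most $C$. Hence each derivative of $p_v*\nu$ is bounded, uniformly for $v\in[1/2,2]$. We have
$$N'(y)=2\int_{1/2}^1\int\omega(y+\xi)\,\nabla p_v(\xi)\cdot\nabla (p_v*\nu)(y+\xi)\,d\xi\,dv .$$
Expand $\omega(y+\xi)$ about $y$ to order $d$. Since $|\partial^\beta\omega|\le C_\beta R^{-|\beta|}\omega$ and $\omega(y+\xi)\le e^{|\xi|}\omega(y)$, the remainder contributes at most $CR^{-d-1}\omega(y)$.

By the heat equation $\partial_vp_v=\frac12\Delta p_v$, the term of order zero is
$$-2\omega(y)\int_{1/2}^1\Delta p_{2v}*\nu(y)\,dv=-2\omega(y)\int p_1f=\omega(y)\Big(4\int p_1f_--2A\Big),$$
where $A=\int p_1|f|$.

For $1\le|\beta|\le d$, the function $\xi^\beta\partial_ip_v(\xi)$ is a linear combination, with bounded coefficients, of derivatives of $p_v$ of order at most $d+1$. The remaining terms are therefore bounded by
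$$CR^{-1}\omega(y)\max_{1\le|\gamma|\le d+2}\ \sup_{0\le v\le1}|p_v*\partial^\gamma f(0)|. \tag{6}$$

All derivatives of $f$ are bounded. By Taylor's formula and the equivalence of norms on polynomials of degree less than $n$, for $n>|\gamma|$ and $0<\rho\le1$ we have
$$|\partial^\gamma f(\xi)|\le C_n\big(\rho^{-d-|\gamma|}\|f\|_{L^1(B(\xi,1))}+\rho^{\,n-|\gamma|}\big).$$
Take $n$ large and optimize in $\rho$. With $\vartheta=d/(d+1)$, this gives
$$|\partial^\gamma f(\xi)|\le C\|f\|_{L^1(B(\xi,1))}^\vartheta\le CA^\vartheta e^{\vartheta(|\xi|+1)^2/2}.$$
Since $\vartheta<1$, the last factor has bounded integral against $p_v$, uniformly for $v\le1$. By Young's inequality, (6) is at most
$$C\omega(y)A^\vartheta/R\le\omega(y)(2A+CR^{-d-1}).$$
Adding the three contributions proves the lemma. ∎

**Lemma 8 (flatness).** For small $\varepsilon$, we have $\|\nabla u_s\|_\infty\le a^2/h$ on $[s_0,\hat s]$. Consequently, with $\zeta=2a^{3/2}$,
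$$|U_s(y)-\ell_s|\le\zeta\qquad\text{whenever }|y-X_s|\le ha^{-1/2}. \tag{7}$$

*Proof.* Let $\nu_s$ be the image of $\alpha h^{-d}\mu_s$ under $x\mapsto x/h$. Then $p_1*\nu_s(y)=u_s(hy)\le M$. Initially $u_{s_0}=0$. We work up to the first time at which $h\|\nabla u_s\|_\infty=a^2$. Until then, (7) holds.

Let $s$ be good. Since $\zeta<\varepsilon s-\eta$, rule (R1) applies to every segment from $X_s$ of length at most $ha^{-1/2}$. So, at $y=X_s/h$, the function $f$ of Lemma 7 satisfies
$$f(\xi)\ge-\eta-Cha^{-1/2}\ge-2\eta\qquad(|\xi|\le a^{-1/2}).$$
The Gaussian tail beyond $a^{-1/2}$ is $o(\eta)$, so $\int p_1f_-\le3\eta$.

Choose $R=a^{-5}$, so that $R^{-d-1}=\eta$. Then $N'(X_s/h)\le C_1\eta\,\omega(X_s/h)$ at good times, and $N'\le C$ at all times.

Put $N_s=N(\nu_s)$ and $\Omega_s=\int\omega\,d\nu_s\le CR^d$. By (5),
$$\dot N_s=\alpha h^{-d}N'(X_s/h)-2N_s,\qquad\dot\Omega_s=\alpha h^{-d}\omega(X_s/h)-\Omega_s .$$
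Therefore
$$\frac d{ds}(N_s-C_1\eta\,\Omega_s)\le-(N_s-C_1\eta\,\Omega_s)+Ch^{-d}1_{\{s\text{ bad}\}} .$$
By (R3), $N_s\le C\eta R^d+o(\varepsilon)\le Ca^5$.

For $v\in[1/2,3/4]$, we have $\nabla p_1*\nu_s=p_{1-v}*\nabla p_v*\nu_s$ and $p_{1-v}(\cdot-z)\le C\omega$. Jensen's inequality gives
$$|\nabla p_1*\nu_s(z)|^2\le CN_s\le Ca^5\le a^4/4 .$$
This is uniform in $z$, so the threshold $a^2$ is never reached. ∎

## 4. Three flooding lemmas

All times in this section lie in $[s_0,\hat s]$. Both $\zeta$ and $\eta$ are $o(\varepsilon s)$, uniformly in $s$.

**Lemma 9 (ceiling).** Let $L(s)$ be affine, with slope in $[-\varepsilon,0]$. Suppose that $\ell_s\le L(s)$ at all good $s\in[s_1,s_2)$. Then, on $\mathbb R^d$,
$$U_{s_2}\le V\vee L(s_2)+e^{s_1-s_2}\big(U_{s_1}-V\vee L(s_1)\big)_++3\zeta .$$

*Proof.* Let $u^\flat_s=(F1_{\{|\cdot|\le ha^{-1/2}\}})*\mu_s$. The bound on the $\nu_s$-mass of unit balls gives $0\le u_s-u_s^\flat\le Ce^{-1/(4a)}\le\zeta$. Fix $y$ and put
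$$q(s)=u_s^\flat(y)-(L(s)-V(y))_+-\zeta .$$
If $s$ is good and $|X_s-y|\le ha^{-1/2}$, then (7) gives $q(s)\le0$. So, almost everywhere on $\{q>0\}$,
$$\dot q\le F(0)1_{\{s\text{ bad}\}}-u^\flat_s(y)+\varepsilon\le F(0)1_{\{s\text{ bad}\}}-q .$$
By (R3), $q_+(s_2)\le e^{s_1-s_2}q_+(s_1)+\zeta$. This implies the claim. ∎

**Lemma 10 (filling).** Let $W$ be a well of height $b\le b_0+1$. Suppose that good times $s$ and numbers $L\le\ell_s$ satisfy
$$L\to\ell,\qquad L+\varepsilon s\to b,\qquad U_s\le V\vee L+o(\varepsilon s).$$
Suppose also that $X_s$ is joined to a fixed compact subset of $W$ by a path on which $V\le V(X_s)$. Then $u_s\to(\ell-V)_+$ locally uniformly in $W$. In particular, $\int_Wu_s\to\operatorname{vol}(W,\ell)$.

*Proof.* Let $Q\subset W$ be any compact path-connected set containing the given compact subset. On $Q$ and on the given path,
$$U_s\le\max(\ell_s,\max_QV)+o(\varepsilon s)<\ell_s+\varepsilon s-\eta .$$
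Here we used $\max_QV<b$ and $\ell_s+\varepsilon s\ge b-o(1)$. By (R1), $U_s\ge L-\eta$ on $Q$. Combine this with $u_s\ge0$ and the assumed upper bound. Such sets $Q$ exhaust $W$, and $u_s\le M$. ∎

**Lemma 11 (trapping).** Let $W$ be a well whose height $b\le b_0+1$ is a regular value. Let $s_1$ be good or equal to $s_0$. Let $L$ be affine with slope in $[-\varepsilon,0]$, with $L(s)+\varepsilon s\to b$ uniformly on $[s_1,s_2]$. Suppose that $X_{s_1}$ lies in a fixed compact subset of $W$, and that
$$\ell_{s_1}<L(s_1),\qquad U_{s_1}\le V\vee L(s_1)+o(\varepsilon s_1),$$
$$\limsup\Big[\int u_{s_2}-\operatorname{vol}(W,L(s_2))\Big]<0. \tag{8}$$
Then, for small $\varepsilon$, we have $\ell_s<L(s)$ at all good $s\in[s_1,s_2]$. Moreover, uniformly on $[s_1,s_2]$,
$$V(X_s)\le b+o(1),\qquad U_s\le V\vee L(s)+o(\varepsilon s). \tag{9}$$

*Proof.* Let $\sigma$ be the first good time in $[s_1,s_2]$ with $\ell_\sigma\ge L(\sigma)$, if there is one. By (R2), (R3) and Lemma 9, the bounds (9) hold up to and including $\sigma$. If $\sigma$ does not exist, they hold up to $s_2$.

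Suppose that $\sigma$ exists along a subsequence, with $L(\sigma)\to\ell$. Choose $\delta>0$ such that $[b-\delta,b+\delta]$ contains no critical value and $V(X_{s_1})<b-\delta$. The gradient flow retracts $\{V\le b+\delta\}$ onto $\{V\le b-\delta\}$ without increasing $V$.

The image of the path $(X_s)_{s_1\le s\le\sigma}$ under this retraction is connected and contains $X_{s_1}$. It therefore lies in the compact set $W\cap\{V\le b-\delta\}$. So Lemma 10 applies at time $\sigma$, and gives
$$\int u_{s_2}\ge\int u_\sigma\ge\operatorname{vol}(W,L(\sigma))-o(1)\ge\operatorname{vol}(W,L(s_2))-o(1).$$
This contradicts (8). ∎

Taking $s_1=s_0$ and $L(s)=b-\varepsilon s$ gives the following.

**Corollary 12.** Let $W\ni x_0$ be a well of regular height $b\le b_0+1$. Suppose that
$$\limsup\big[\alpha(1-e^{s_0-s_2})-\operatorname{vol}(W,b-\varepsilon s_2)\big]<0 .$$
Then, on $[s_0,s_2]$, we have $\ell_s+\varepsilon s<b$ at good times, and
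$$V(X_s)\le b+o(1),\qquad u_s\le(b-\varepsilon s-V)_++o(1).$$

Apply this to $W_0$ with $s_2=\hat s$. Neither $V(X_s)=b_0+1$ nor $\|u_s\|_\infty=M$ can occur. Hence **$\hat s=\Lambda/\varepsilon$**, and $\min V\le\ell_s<b_0-\varepsilon s$ at all good times.

## 5. Proof of Theorem 1

The set $W$ is open and closed in $\{V<b\}$, so it is a well. Take $\Lambda>(b-c(W))_+$ and $b_0>b+1$.

**Lower bounds.** Let $W'\ni x_0$ be the well of regular height $b'<b$. As $b'\uparrow b$, we have $\operatorname{vol}(W',b'-\lambda)\uparrow\operatorname{vol}(W,b-\lambda)$ for every $\lambda\ge0$. For $b'$ close enough to $b$, Corollary 12 therefore applies to $W'$ in either of these cases:

- $s_2=\lambda/\varepsilon$, with $0<\lambda<b-c(W)$;
- $s_2=s_0+\log\theta$, with $\theta\ge1$ and $\alpha(1-1/\theta)<v$.

In both cases $V(X_s)<b$ up to time $s_2$, so the process remains in $W\subset G$.

**Upper bounds.** Changing $V$ outside $\overline G$ does not change the process before it exits. We use this to dig a deep pit just outside $G$.

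Fix a small $\delta>0$ and choose $z\in\overline W\cap\partial\overline G$. Then $V(z)=b$. A small ball about $z$ lies in $\{V<b+\delta\}$ and contains a closed ball $B'$ disjoint from $\overline G$. Subtract from $V$ a nonnegative smooth bump supported in $B'$, so large that the resulting potential $\tilde V$ satisfies
$$\int_{B'}(b-\Lambda-\tilde V)_+>\alpha .$$

Choose a regular value $b'\in(b+\delta,b+2\delta)$ of $\tilde V$. The well of $\tilde V$ of height $b'$ containing $x_0$ also contains $B'$. So Corollary 12, applied to $\tilde V$, holds up to time $\Lambda/\varepsilon$.

Consequently, with probability tending to one, for all $s\le\min(\log\tau,\Lambda/\varepsilon)$,
$$V(X_s)\le b+2\delta,\qquad u_s\le(b+2\delta-\varepsilon s-\tilde V)_++o(1). \tag{10}$$
At these times $\mu_s$ is supported in $\overline G$. All but $o(1)$ of the mass of $u_s$ thus lies within distance $\sqrt h$ of $\overline G$. Integrating (10) gives
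$$\alpha(1-e^{s_0-s})\le\operatorname{vol}(\overline G,\,b+2\delta-\varepsilon s)+o(1). \tag{11}$$

For $\lambda\ge0$, we have $\operatorname{vol}(\overline G,b+2\delta-\lambda)\downarrow\operatorname{vol}(W,b-\lambda)$ as $\delta\downarrow0$. Hence, for small enough $\delta$, inequality (11) is false in either of these cases:

- $s=\lambda/\varepsilon$, with $(b-c(W))_+<\lambda<\Lambda$;
- $s=s_0+\log\theta$, with $\alpha(1-1/\theta)>v$.

This proves both upper bounds. Finally, (10) shows that $b\le V\le b+2\delta$ at the exit point, with probability tending to one. ∎

## 6. Structure at exponential times

**Proposition 13.** Suppose $\varepsilon\bar s\to\lambda\in(0,\Lambda)$. Along a subsequence, there exist a number $\ell$, a component $K$ of $\{V\le\ell+\lambda\}$, and a finite family $\mathcal W$ of wells of height $\ell+\lambda$ contained in $K$, with the following properties.

(a) We have $\max_{W\in\mathcal W}\operatorname{vol}(W,\ell)\le\alpha\le\sum_{W\in\mathcal W}\operatorname{vol}(W,\ell)$.

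(b) For each $W\in\mathcal W$ there are good times $s\le\bar s$ with $\varepsilon s\to\lambda$, $\ell_s\to\ell$, and $u_s\to(\ell-V)_+$ locally uniformly in $W$.

(c) Uniformly for $|s-\bar s|\le\varepsilon^{-1/2}$, we have $\operatorname{dist}(X_s,K)\to0$ and $U_s\le V\vee\ell+o(1)$. At good times in this range, $\ell_s\le\ell+o(1)$.

*Proof.* **Step 1: a recurrent level.** For an interval $J$, let $\operatorname{top}(J)$ be the supremum of $\ell_s$ over its good times. Put $I=[\bar s-2\varepsilon^{-1/2},\bar s-\varepsilon^{-1/2}]$ and
$$f_\varepsilon(n)=\inf\{\operatorname{top}(J):J\subset I,\ |J|=n\}.$$
These numbers are bounded and nondecreasing in $n$. Pass to a subsequence such that $f_\varepsilon(n)\to f(n)$ for every integer $n\ge1$, and put $\ell=\lim_nf(n)$.

Let $n\to\infty$ slowly enough and choose nearly optimal intervals. This gives $J^0\subset I$ with $|J^0|\to\infty$ and $\operatorname{top}(J^0)\to\ell$. By the definition of $\ell$,
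$$\operatorname{top}(J')\to\ell\qquad\text{whenever }J'\subset J^0\text{ and }|J'|\to\infty. \tag{12}$$

Let $s_1$ be the first good time in the second half of $J^0$, and let $J=J^0\cap[s_1,\infty)$. Put $r=\ell+\lambda\le b_0$. Lemma 9, (R2) and (R3) give, on $J$,
$$U_s\le V\vee\ell+o(1),\qquad V(X_s)\le r+o(1).$$
We may assume $X_{s_1}\to x$, where $V(x)\le\ell$. Let $K$ be the component of $\{V\le r\}$ containing $x$. It is the intersection, over $\delta>0$, of the closures of the wells of height $r+\delta$ containing $x$. Hence $\operatorname{dist}(X_s,K)\to0$ uniformly on $J$.

**Step 2: the filled wells.** At good times in $J$ we have $V(X_s)\le\ell+o(1)$. For small $\varepsilon$, the point $X_s$ then lies in the compact set
$$Q=K\cap\{V\le\ell+\lambda/2\}.$$
This set is covered by finitely many wells $W_i\subset K$ of height $r$, and each $Q\cap W_i$ is compact. Pass to a subsequence such that the limits
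$$\ell^{(i)}=\lim_{\varepsilon\to0}\ \sup\{\ell_s:s\in J\text{ good},\ X_s\in W_i\}\in[-\infty,\ell]$$
exist. Put $\mathcal W=\{W_i:\ell^{(i)}=\ell\}$. Lemma 10 gives (b). Together with (5), it also gives the first inequality in (a).

Suppose that $\ell^{(i)}<\ell$, and that $X_s\in W_i$ at a good time $s$ in the first half of $J$. By (R2), $V(X)<r$ on $[s,s+\kappa]$, so the process stays in $W_i$ there. By (R3), the interval $[s+\kappa/2,s+\kappa]$ contains another good time. Iterating, the process stays in $W_i$ until the end of $J$. This contradicts (12) for the second half of $J$.

So, for small $\varepsilon$, at every good time in the first half of $J$ the process lies in the compact set $Q\cap\bigcup\mathcal W$. By (5) and (R3), this set has $\mu_s$-mass $1-o(1)$ at the midpoint $s$ of $J$. Thus
$$\alpha-o(1)\le\int_{\bigcup\mathcal W}u_s\le\sum_{W\in\mathcal W}\operatorname{vol}(W,\ell)+o(1),$$
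which completes (a).

**Step 3: propagation.** Take a small $\delta>0$ such that $r+\delta$ is regular. The well $W\supset K$ of that height satisfies $\operatorname{vol}(W,\ell+\delta)>\alpha$, by (a). Apply Lemma 11 on $[s_1,\bar s+\varepsilon^{-1/2}]$ with $L\equiv\ell+\delta$. Letting $\delta\downarrow0$ proves (c). ∎

### Proof of Theorem 2

Take $\Lambda$ larger than all exponents considered. We first show that **if $\lambda>m$, then some $W\in\mathcal W$ contains a global minimizer.** By (M), $\mathcal W$ has one or two elements.

If $\mathcal W=\{W\}$, then (a) gives $c(W)=\ell$. So $W$ has depth $\lambda>m$ and contains a global minimizer.

If $\mathcal W$ has two elements, they are all the wells of height $\ell+\lambda$ in $K$. By (a), every well of greater height containing $K$ has flood level at most $\ell$. Its depth exceeds $m$, so it contains a global minimizer. By compactness, so does $K$. That minimizer lies in one of the two wells of $\mathcal W$.

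Note also that (a) always implies $\ell\ge c^*>\min V$.

**(i)** Take $\bar s=\lambda/\varepsilon$ with $\lambda>m$. By (b), at some time $s\le\bar s$ and some global minimizer $x^*$,
$$u_s(x^*)\ge c^*-\min V-o(1).$$
If the process had avoided a fixed neighbourhood of $x^*$ until then, $u_s(x^*)$ would tend to zero. This proves the upper bound.

There are finitely many maximal wells containing no global minimizer, because each contains a local minimizer. So, if $m>0$, one of them has depth $m$. The minimum of $V$ on it is a critical value, so it is disjoint from $\{V\le\min V+\delta\}$. Start in this well and apply Theorem 1. If $m=0$, the lower bound is immediate.

**(ii)** Let $\lambda_1>m^*$, and take any times $\bar s$ with $\varepsilon\bar s\to\lambda\in[\lambda_1,\lambda_2]$. The well $W\in\mathcal W$ found above has height $\ell+\lambda>b^*$, so it contains $\{V<c^*\}$. Since $\operatorname{vol}(W,\ell)\le\alpha$, we get $\ell=c^*$.

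By (c), $u_{\bar s}\le u^*+o(1)$, and $u_{\bar s}$ has mass $\alpha-o(1)$ in a bounded neighbourhood of $K$. Since $\int u^*=\alpha\ge\int u_{\bar s}$, it follows that $u_{\bar s}\to u^*$ in $L^1$. The times $\bar s$ were arbitrary, so the convergence is uniform.

Next suppose $\lambda_1<m$, and start in the well used in (i). With probability tending to one, the process has not left it by $s=\lambda_1/\varepsilon$. Then $u_s\to0$ near the global minimizers, so convergence fails.

Finally, suppose $\lambda_1<b^*-c^*$, and choose $\lambda\in(\lambda_1,\min(\lambda_2,b^*-c^*))$. If the uniform convergence held in probability, we could choose our sample paths so that it holds along them. Apply (b) to a well $W\in\mathcal W$ with $\operatorname{vol}(W,\ell)>0$. This gives $\ell=c^*$. Then (a) forces $\{V<c^*\}\subset K$, so $b^*\le c^*+\lambda$. This is a contradiction. ∎

### Proof of Theorem 3

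Apply Proposition 13 with $\bar s=\lambda/\varepsilon$. By (c), at good times with $|s-\bar s|\le\varepsilon^{-1/2}$ the process lies in $Q=K\cap\{V\le\ell+\lambda/2\}$. Hence
$$\mu_{\bar s+s}(Q)\to1\qquad\text{locally uniformly in }s\in\mathbb R. \tag{13}$$
The set $Q$ is compact and lies in the interior of $K$.

**Identifying the regime in (i).** If $\operatorname{vol}(K,\ell)=\alpha$, then (c) and (13) show that the error of the lake $(K,\ell)$ tends to zero.

Otherwise $\operatorname{vol}(K,\ell)>\alpha$. By (a) and (M), $K$ then contains exactly two wells $W_1,W_2$ of height $b=\ell+\lambda$, and $b$ is a critical value. The exclusion on $\lambda$ gives $\operatorname{vol}(W_i,\ell)\ne\alpha$. By (a), both wells belong to $\mathcal W$, and they form an oscillator.

**Identifying the regime in (ii).** Since $w_1+w_2>1$, Corollary 12 applies, up to time $\bar s$, to the wells containing $x_0$ with regular heights $b'\downarrow b$. With (b) and (c), this shows that $\ell+\lambda\le b$, and that $K$ lies in the component of $\{V\le b\}$ containing $x_0$.

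If $\ell+\lambda<b$, then $K$ lies in a single $W_i$. This gives $\alpha\le\operatorname{vol}(K,\ell)\le\alpha w_i<\alpha$, which is impossible. So $\ell=b-\lambda$ and $K\supset W_1\cup W_2$.

**The dynamics of an oscillator.** Put $p_\varepsilon(s)=\mu_{\bar s+s}(W_1)$. By (5),
$$\dot p_\varepsilon(s)=1_{W_1}(X_{\bar s+s})-p_\varepsilon(s).$$
These functions are uniformly Lipschitz, so along a subsequence $p_\varepsilon\to p$ locally uniformly. By (13), $\mu_{\bar s+s}(W_2)\to1-p(s)$ and
$$\int_{W_i}u_{\bar s+s}=\alpha\,\mu_{\bar s+s}(W_i)+o(1).$$
Hence (c) gives $1-w_2\le p\le w_1$.

Let $[s',s'']$ be a compact interval on which $p<w_1$. Consider the good times in $\bar s+[s',s'']$ at which the process is in $W_1$. For small $\varepsilon$, their levels stay a fixed distance below $\ell$. Otherwise Lemma 10 would give $p=w_1$ somewhere in $[s',s'']$.

The iteration of (R2) and (R3) used in Step 2 now gives *persistence*: if the process is in $W_1$ at one such good time, it stays there until $\bar s+s''$. The same holds for $W_2$ on intervals where $p>1-w_2$.

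Suppose that $1-w_2<p(s)<w_1$. Choose good times in $\bar s+[s,s+\kappa]$. Along a further subsequence, the process is in the same well at all of them. If it is $W_1$, persistence gives $p'=1-p$ from time $s$ until $p$ reaches $w_1$. If it is $W_2$, then $p'=-p$ until $p$ reaches $1-w_2$.

Suppose instead that $p(s)=w_1$, and let $\delta>0$ be small. For all small $\varepsilon$, the process is in $W_2$ at some good time in $\bar s+[s,s+\delta]$. Otherwise $p'=1-p>0$ on $[s,s+\delta]$, contradicting $p\le w_1$. Apply persistence and let $\delta\downarrow0$. This gives $p'=-p$ from time $s$ until $p$ reaches $1-w_2$. The case $p(s)=1-w_2$ is symmetric.

Starting from $s=-S$, it follows that $p$ is a translate of $\Pi$ on $[-S,\infty)$. Together with (13), this shows that the error of the oscillator tends to zero. ∎

## References

[ADKT] A. Aleksian, P. Del Moral, A. Kurtzmann, J. Tugaut, *Self-interacting diffusions: long-time behaviour and exit-problem in the convex case*, arXiv:2303.14997.

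[AKT] A. Aleksian, A. Kurtzmann, J. Tugaut, *Exit-problem for a class of non-Markov processes with path dependency*, arXiv:2306.08706.

[AV] A. Aleksian, S. Villeneuve, *Freidlin–Wentzell type exit-time estimates for time-inhomogeneous diffusions and their applications*, arXiv:2501.11797.

[BR] A. Badanin, O. Rogacheva, *Metadynamics and replicator equations*, arXiv:2611.36619.

[CDMTT] P.-E. Chaudru de Raynal, M. H. Duong, P. Monmarché, M. Tomašević, J. Tugaut, *Reducing exit-times of diffusions with repulsive interactions*, arXiv:2110.13230.

[F] M. Freidlin, *Quasi-deterministic approximation, metastability and stochastic resonance*, Physica D 137 (2000).

[FJKLS] G. Fort, B. Jourdain, E. Kuhn, T. Lelièvre, G. Stoltz, *Efficiency of the Wang–Landau algorithm: a simple test case*, arXiv:1310.6550.

[H] B. Hajek, *Cooling schedules for optimal annealing*, Math. Oper. Res. 13 (1988).

[HKS] R. Holley, S. Kusuoka, D. Stroock, *Asymptotics of the spectral gap with applications to the theory of simulated annealing*, J. Funct. Anal. 83 (1989).

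[JLZ] B. Jourdain, T. Lelièvre, P.-A. Zitt, *Convergence of metadynamics: discussion of the adiabatic hypothesis*, Ann. Appl. Probab. 31 (2021), 2441–2477.

[LP] A. Laio, M. Parrinello, *Escaping free-energy minima*, Proc. Natl. Acad. Sci. USA 99 (2002).

[MVE] C. Muratov, E. Vanden-Eijnden, W. E, *Self-induced stochastic resonance in excitable systems*, Physica D 210 (2005).

[TTV] P. Tarrès, B. Tóth, B. Valkó, *Diffusivity bounds for 1D Brownian polymers*, Ann. Probab. 40 (2012).
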